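\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\jJ}{\mathcal{J}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
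\newcommand{\sub}{\subseteq}
\newcommand{\rstr}{\restriction}
\newcommand{\seq}[2]{\langle#1\colon\ #2\rangle}
\newcommand{\seql}[1]{\langle#1\colon\ l\in\N\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}

\begin{document}

\title[Grothendieck without Nikodym, without Martin's axiom]{Constructions without Martin's axiom of a Boolean algebra with the Grothendieck property but without the Nikodym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sobota and Zdomskyy derived from $\frakp=\frakc$ the existence of a Boolean algebra with the Grothendieck property but without the Nikodym property. We weaken their hypothesis to $\frakp=\cof(\nN)=\cof([\cof(\nN)]^\omega)$. We also obtain such an algebra from $\non(\mM)=\non(\nN)=\omega_1$, and after any finite support iteration of non-trivial ccc posets whose length has cofinality $\omega_1$. In particular, one exists in the Cohen, Sacks, and Miller models. Our algebras fail the Nikodym property in a strong way: they carry a sequence of norm-one measures which is eventually equal to zero on every element.
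\end{abstract}

\maketitle

\section{Introduction}

Let $\aA$ be a Boolean algebra with Stone space $St(\aA)$. One says that $\aA$ has \textit{the Grothendieck property} if weak* and weak convergence of sequences coincide in $C(St(\aA))^*$. It has \textit{the Nikodym property} if each sequence of bounded finitely additive measures on $\aA$ which is bounded at every element of $\aA$ is bounded in norm. Both properties hold for $\sigma$-complete algebras (Grothendieck \cite{Gro53}, And\^o \cite{And61}), and both fail for infinite countable ones.

Schachermayer \cite{Sch82} showed that the Nikodym property does not imply the Grothendieck property. Counterexamples to the converse implication have been published only under additional hypotheses; see \cite{SZuc} for a recent account. The first is due to Talagrand \cite{Tal84}, who used the Continuum Hypothesis. Sobota and Zdomskyy \cite{SZ} weakened this to $\frakp=\frakc$, that is, to Martin's axiom for $\sigma$-centered posets. G\l odkowski and Widz \cite{GW} forced an example of size $\omega_1<\frakc$ by iterating a poset designed for the purpose. We prove the following.

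\begin{theorem}\label{theorem:main}
Assume one of the following:
\begin{enumerate}[(a)]
\item $\frakp=\cof(\nN)=\cof([\cof(\nN)]^\omega)$;
\item $\non(\mM)=\non(\nN)=\omega_1$;
\item the universe is a generic extension by a finite support iteration of non-trivial ccc posets, and the length of the iteration has cofinality $\omega_1$.
\end{enumerate}
Then there are a Boolean algebra $\aA$ with the Grothendieck property and norm-one measures $\mu_n$ on $\aA$ such that for every $A\in\aA$ we have
\[\mu_n(A)=0\quad\text{for all but finitely many }n\in\N.\]
In particular, $\aA$ does not have the Nikodym property. In cases (a) and (b) one can have $|\aA|=\frakp$.
\end{theorem}

Here $\mM$ and $\nN$ are the meager and null ideals, and $\cof([\kappa]^\omega)$ is the least size of a family of countable subsets of $\kappa$ which is cofinal under inclusion. A poset is non-trivial if it has two incompatible elements. For cardinal characteristics and their values in the standard models see \cite{BJ95} and \cite{Bla10}. The failure of the Nikodym property is witnessed by $\seq{n\mu_n}{n\in\N}$.

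Since $\frakp\le\cof(\nN)\le\frakc=\cof([\frakc]^\omega)$, the equality $\frakp=\frakc$ implies (a). Thus Theorem \ref{theorem:main} contains the theorems of \cite{Tal84} and \cite{SZ}. The second equality in (a) is automatic if $\cof(\nN)<\aleph_\omega$. The model of \cite{GW} is an instance of (c). So is every extension by $\kappa\ge\omega_1$ Cohen reals, because they can be added by an iteration of length $\kappa+\omega_1$. Finally, (b) holds in the Sacks and Miller models.

\begin{corollary}
Adding uncountably many Cohen reals to any model of ZFC produces a Boolean algebra with the Grothendieck property but without the Nikodym property. In the Sacks and Miller models there is such an algebra of size $\omega_1<\frakc$.
\end{corollary}

An infinite algebra with the Grothendieck property has size at least $\max(\frakp,\cov(\mM))$; see \cite[Sections 1 and 5]{SZ}. Hence the size obtained in (a) and (b) is the least possible. It also follows that in the Cohen model every example has size greater than $\frakp$, whereas the examples of \cite{Tal84}, \cite{SZ}, and \cite{GW} all have size $\frakp$. This is why case (c) needs a separate construction.

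The exact vanishing of the measures has a consequence for the normed space $S(K)$ of continuous functions with finite range on $K=St(\aA)$. The subspaces $S(K)\cap\bigcap_{k\ge n}\ker\mu_k$ give the following strengthening of the non-barrelledness of $S(K)$ obtained in \cite{SZ}.

\begin{corollary}
Under each of (a)--(c) there is a totally disconnected compact space $K$ such that $C(K)$ is a Grothendieck space and $S(K)$ is the union of an increasing sequence of proper closed subspaces.
\end{corollary}

From Talagrand \cite{Tal84} we take the use of Rademacher functions as densities of the measures $\mu_n$, and the idea of correcting each new piece of a set elsewhere in the space. We replace his approximate balancing by an exact one (Lemma \ref{lemma:balance}). Posets with finite side conditions were applied to this problem in \cite{SZ} and \cite{GW}. A hypothesis similar to (a) was used by Sobota \cite{Sob19} to construct small algebras with the Nikodym property. In case (c) we split continuum many disjoint closed sets in each of $\omega_1$ rounds. This scheme goes back to constructions of compact spaces without convergent sequences by Fedorchuk \cite{Fed77} and Koszmider \cite{Kos99}; see also Dow \cite{Dow}.

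Each of (a)--(c) implies $\non(\mM)=\frakp$. We have not been able to decide whether this equality alone suffices.

\section{Preliminaries, property (Q), and auxiliary lemmas}

We let $0\in\N$. Measures on a Boolean algebra are bounded and finitely additive, and are identified with Radon measures on its Stone space. If restricting a measure $\nu$ to a subalgebra does not decrease its norm, then the variation of the restriction is the restriction of $|\nu|$.

Fix a sufficiently large set $\Gamma$ and let $\lambda$ be the usual product probability on
\[\Omega=\{-1,1\}^{\N\sm\{0\}}\times[0,1)\times\{-1,1\}^\Gamma.\]
The coordinates are denoted by $r_n$ ($n\ge1$), $t$, and $s_\gamma$ ($\gamma\in\Gamma$), and we put $r_0=1$. All our algebras are subalgebras of the measure algebra of $\lambda$, so sets and functions are considered modulo $\lambda$-null sets.

An \textit{interval} is a set $\{a\le t<b\}$ with rational $0\le a<b\le1$. A family of intervals is \textit{dense} if every interval contains one of its members. A \textit{cylinder of length $m$} is a set obtained by prescribing $r_1,\ldots,r_m$. A \textit{box} is the intersection of a cylinder and an interval. The countable algebra generated by the boxes is denoted by $\bB_0$.

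A \textit{sign function} over an algebra $\bB$ is a function $c=\chi_A-\chi_B$ with $A,B\in\bB$ disjoint; we write $\supp c=A\cup B$. A function \textit{extends} $c$ if it agrees with $c$ on $\supp c$.

\subsection{Property (Q)}

For $f\in L_2(\lambda)$ put
\[\tau(f)=\Big\langle\int fr_n\,d\lambda\colon\ n\in\N\Big\rangle\in\ell_2.\]
By Bessel's inequality, $\|\tau(f)\|\le\|f\|_2$.

\begin{definition}
An algebra $\bB\supseteq\bB_0$ has \textit{property (Q)} if for every $A\in\bB$:
\begin{enumerate}[(Q.1)]
\item the entries of $\tau(\chi_A)$ are rational, and only finitely many of them are non-zero;
\item if $A\ne\emptyset$, then $A$ contains a box.
\end{enumerate}
\end{definition}

The algebra $\bB_0$ has property (Q). The property passes to subalgebras containing $\bB_0$ and to unions of chains. On an algebra with property (Q), the measures
\begin{equation}\label{eq:mu}
\mu_n(A)=\int_Ar_n\,d\lambda
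\end{equation}
have norm one and are eventually zero on every element.

\begin{lemma}\label{lemma:khintchine}
Let $y_{m+1},\ldots,y_M$ be rational. There is a rational-valued function $v$ of $r_{m+1},\ldots,r_M$ such that $\int v\,d\lambda=0$, $\int vr_n\,d\lambda=y_n$ for $m<n\le M$, and $\|v\|_\infty\le2(\sum y_n^2)^{1/2}$.
\end{lemma}
\begin{proof}
Khintchine's inequality $\|\sum a_nr_n\|_1\ge(\sum a_n^2/3)^{1/2}$ and the Hahn--Banach theorem give a real-valued $v$ with the required coefficients $y_n$ and with $\sqrt3$ in place of $2$. Passing to the odd part of $v$ makes its integral zero. Finally, the rational solutions of a finite rational linear system are dense in the set of its real solutions.
\end{proof}

All our constructions rest on the next lemma. It reserves a set $Z$ in advance, on which any sufficiently small perturbation can be cancelled exactly.

\begin{lemma}\label{lemma:balance}
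Let $\bB$ have property (Q), let $\eE$ be a finite subalgebra of $\bB$, let $R\in\bB$, and let $\jJ$ be a dense family of intervals. There are a set $Z\in\bB_0$, contained in $R$ and covered by finitely many members of $\jJ$, a finite family $\eE'\sub\bB$, and $\eta>0$ with the following property.

Suppose that $g$ is a sign function over $\bB$ with $\supp g\sub R\sm Z$ and $\|\tau(g\chi_B)\|<\eta$ for all $B\in\eE'$. Then there is a sign function $u$ over $\bB_0$ with $\supp u=Z$ such that for every $A\in\eE$:
\begin{enumerate}
\item $\tau((g+u)\chi_A)=0$;
\item if $A\cap R\ne\emptyset$, then $u$ takes both values $1$ and $-1$ on $A$.
\end{enumerate}
The assumption on $\tau(g\chi_B)$ holds whenever $\lambda(\supp g)<\eta^2$.
\end{lemma}
\begin{proof}
It is enough to treat separately each atom $A$ of $\eE$ which meets $R$. By (Q.2) there is a box $Q_0\sub A\cap R$; let its cylinder have length $m$. Let $U_1,\ldots,U_k$ be the cylinders of length $m$ meeting $A\cap R$, and choose boxes $Q_i\sub A\cap R\cap U_i$. Shrink the intervals of $Q_0,\ldots,Q_k$ to pairwise disjoint members of $\jJ$. The part of $Z$ in $A$ is $Q_0\cup\ldots\cup Q_k$. Put $A$ and all the sets $A\cap U_i$ into $\eE'$.

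Given $g$, define
\[a_i=-\frac1{\lambda(Q_i)}\int_{A\cap U_i}g\,d\lambda,\qquad h=g\chi_A+\sum_{i=1}^ka_i\chi_{Q_i},\qquad y=\tau(h).\]
By (Q.1), the $a_i$ are rational and $y$ is a finitely supported rational sequence. The integral of $h$ over each cylinder of length $m$ is zero, so $y_n=0$ for $n\le m$. Lemma \ref{lemma:khintchine}, applied to $-y$, gives a function $v$ which is independent of $Q_0$ and satisfies $\tau(v\chi_{Q_0})=-\lambda(Q_0)y$. Hence the function
\[w=\frac{v\chi_{Q_0}}{\lambda(Q_0)}+\sum_{i=1}^ka_i\chi_{Q_i}\]
satisfies $\tau(g\chi_A+w)=0$. The numbers $|a_i|$ and $\|y\|$ are bounded by $\eta$ times a constant independent of $g$. Thus $|w|<1$, provided $\eta$ was chosen small enough.

Partition $Q_0\cup\ldots\cup Q_k$ into finitely many boxes on which $w$ is constant. On a box where $w$ has the (rational) value $q$, divide the interval in the ratio $(1+q):(1-q)$, and let $u$ be $1$ on the first part and $-1$ on the second. Since the $r_n$ do not depend on $t$, we get $\tau(u\chi_A)=\tau(w)$. This proves (1), and (2) is clear.
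\end{proof}

\subsection{Normal sequences of measures}

Following \cite{GW}, we call a sequence of measures \textit{normal} if its terms have norm one and are pairwise singular. The following facts are standard.

\begin{lemma}\label{lemma:normal}
An algebra without the Grothendieck property carries a normal sequence converging pointwise to $0$. Moreover, if $\seql{\nu_l}$ is a normal sequence on $\bB$, then:
\begin{enumerate}
\item there is a countable set $\cC\sub\bB$ such that the sequence remains normal on every subalgebra containing $\cC$;
\item for every measure $\rho\ge0$ on $\bB$ there are sign functions $g_l$ over $\bB$ with $\int g_l\,d\nu_l\to1$ and $\rho(\supp g_l)\to0$;
\item for every finite $L\sub\N$ and $\eps>0$ there are sign functions $g_l$ over $\bB$, $l\in L$, with pairwise disjoint supports and $\int g_l\,d\nu_l>1-\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a weak* null sequence with no weakly null subsequence. By the Kadec--Pe\l czy\'nski--Rosenthal splitting lemma \cite[Lemma 5.2.8]{AK06}, a subsequence is the sum of a weakly convergent sequence and a sequence of pairwise singular measures. The latter is weak* convergent, and we may assume that its norms have a positive limit. Normalizing it gives a weak* convergent normal sequence $\seql{\rho_l}$. Now take $(\rho_{2l}-\rho_{2l+1})/2$.

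Normality amounts to the equalities $\|\nu_l\|=1$ and $\|\nu_k\pm\nu_l\|=2$ for $k\neq l$, and each norm is computed on countably many elements. This gives (1). For (2) and (3), choose pairwise disjoint Borel sets carrying the $\nu_l$. Their $\rho$-measures tend to $0$, and it remains to approximate their Hahn decompositions by clopen sets.
\end{proof}

\section{Extending algebras with property (Q)}

\begin{definition}
Let $\gG$ be a non-empty countable family of sign functions over $\bB$, any two of which have a common extension in $\gG$. We call $\gG$ \textit{good for $\bB$} if for every $A\in\bB$:
\begin{enumerate}[(G.1)]
\item the map $c\mapsto\tau(c\chi_A)$ is constant on a subset of $\gG$ which is cofinal with respect to extension;
\item there is $c\in\gG$ such that either $A\sub\supp c$, or $c$ takes both values $1$ and $-1$ on $A$.
\end{enumerate}
Let $\gamma\in\Gamma$ be such that no element of $\bB$ depends on $s_\gamma$. The \textit{completion} of $\gG$ is the $\{-1,1\}$-valued function which extends every member of $\gG$ and equals $s_\gamma$ outside their supports.
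\end{definition}

\begin{lemma}\label{lemma:adjoin}
Let $\bB$ have property (Q), and let $\hat c$ be the completion of a family $\gG$ good for $\bB$. Then the algebra generated by $\bB$ and $\{\hat c=1\}$ has property (Q).
\end{lemma}
\begin{proof}
Each element of this algebra is a disjoint union of two sets of the form $A\cap\{\hat c=\pm1\}$ with $A\in\bB$, so it suffices to consider such sets. The net $\gG$ converges in $L_2(\lambda)$ to a function $c_\infty$. The independence of $s_\gamma$ and (G.1) give
\[\tau(\hat c\chi_A)=\tau(c_\infty\chi_A)=\tau(c\chi_A)\]
for some $c\in\gG$. As the indicator of our set is $(1\pm\hat c)\chi_A/2$, (Q.1) follows. If our set is non-empty, then by (G.2) it contains a non-empty set $A\cap\{c=\pm1\}\in\bB$ with $c\in\gG$, and hence a box.
\end{proof}

Good families will mostly come from the following poset. Let $\bB_0\sub\cC\sub\bB$, where $\cC$ is countable and $\bB$ has property (Q). Let $\iI$ be an ideal of $\cC$, possibly improper, which contains a dense family of intervals. The conditions of $\PP(\iI,\bB)$ are the pairs $(c,\eE)$, where $c$ is a sign function over $\cC$ with $\supp c\in\iI$, and $\eE$ is a finite subalgebra of $\bB$. We put $(c',\eE')\le(c,\eE)$ if $c'$ extends $c$, $\eE'\supseteq\eE$, and
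\[\tau((c'-c)\chi_A)=0\quad\text{for all }A\in\eE.\]
Finitely many conditions with the same first coordinate have a common extension, so the poset is $\sigma$-centered.

\begin{lemma}\label{lemma:dense}
Let $(c,\eE)\in\PP(\iI,\bB)$.
\begin{enumerate}
\item There are $Z\in\iI$ and $\eta>0$ such that for every sign function $g$ over $\cC$ with $\supp g\in\iI$ and $\lambda(\supp g)<\eta^2$ there is $(c',\eE)\le(c,\eE)$ with $c'=g$ on $\supp g\sm Z$. Moreover, $c'$ can be chosen to witness (G.2) for all $A\in\eE$.
\item For every $I\in\iI$ there is $(c',\eE)\le(c,\eE)$ with $I\sub\supp c'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\jJ$ be the family of intervals in $\iI$.

(1) Apply Lemma \ref{lemma:balance} with $R=(\supp c)^c$ to get $Z_0$ and $\eta$. Put $Z=Z_0\cup\supp c$ and $c'=c+g\chi_{Z^c}+u$, where $u$ is provided by that lemma for $g\chi_{Z^c}$.

(2) Apply Lemma \ref{lemma:balance} with $R=I\sm\supp c$ to get $Z_0$, $\eE'$, and $\eta$. Let $e_j$ be the Rademacher functions of the variable $t$. The system $\{e_jr_n\colon j,n\in\N\}$ is orthonormal, so $\|\tau(e_j\chi_B)\|\to0$ for every $B\in\bB$. Hence for large $j$ the lemma applies to $g=e_j\chi_{R\sm Z_0}$, and $c'=c+g+u$ is as required.
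\end{proof}

For $A\in\bB$, let $\Delta_A$ be the set of conditions $(c,\eE)$ such that $A\in\eE$ and $c$ witnesses (G.2) for $A$. It is dense by Lemma \ref{lemma:dense}(1) with $g=0$. If a filter meets every $\Delta_A$, then the first coordinates of its members form a family good for $\bB$. Indeed, (G.1) is witnessed by the members of the filter lying below a fixed element of $\Delta_A$.

For cases (a) and (b) we need a way to handle many sequences of measures with a single new set.

\begin{definition}
Let $\cC\supseteq\bB_0$ be countable. A \textit{trap} over $\cC$ consists of a sequence $\seq{g_k}{k\in\N}$ of sign functions over $\cC$ with pairwise disjoint supports, together with a dense family $\jJ$ of intervals. The trap \textit{catches} a norm-one measure $\nu$ \textit{at $k$} if
\[\int g_k\,d\nu>\frac78\quad\text{and}\quad\sum_{J\in\jJ}|\nu|(J)<\frac18.\]
A function $c$ \textit{follows} the trap \textit{at $k$} if $c=g_k$ on $\supp g_k\sm Z$ for some finite union $Z$ of members of $\jJ$.
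\end{definition}

Suppose that $c$ is a sign function over an algebra $\aA\supseteq\cC$ which follows the trap at $k$, and that $\nu$ is a norm-one measure on $\aA$ caught at $k$. Then
\begin{equation}\label{eq:catch}
\int c\,d\nu\ge\int g_k\,d\nu-|\nu|((\supp g_k)^c)-2|\nu|(Z)>\frac12.
\end{equation}

\begin{lemma}\label{lemma:follow}
Let $\bB$ have property (Q), and fix a trap over a countable subalgebra $\cC\supseteq\bB_0$ of $\bB$.
\begin{enumerate}
\item If $|\bB|<\frakp$, then there is a family good for $\bB$ whose completion follows the trap at infinitely many $k$.
\item If $\bB$ is countable, then there is a family good for $\bB$ whose completion follows the trap at all but finitely many $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\sum_k\lambda(\supp g_k)\le1$.

(1) Let $\iI$ be the ideal of $\cC$ generated by $\jJ$ and the sets $\supp g_k$. If $Z\in\iI$, then for all large $k$ the set $Z\cap\supp g_k$ is covered by finitely many members of $\jJ$. So, by Lemma \ref{lemma:dense}(1), for each $n$ the conditions whose first coordinate follows the trap at some $k\ge n$ are dense in $\PP(\iI,\bB)$. By Bell's theorem \cite{Bel81}, for any fewer than $\frakp$ dense subsets of a $\sigma$-centered poset there is a filter meeting them all. Apply it to these sets and the sets $\Delta_A$.

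(2) Write $\bB$ as an increasing union of finite subalgebras $\eE_p$. We construct sets $R_p\in\bB$, sign functions $c_p$, and integers $k_0<k_1<\ldots$. Once $R_p$ is defined, Lemma \ref{lemma:balance} for $\eE_p$, $R_p$, and $\jJ$ gives $Z_p$ and $\eta_p$, and we choose $k_p$ with $\sum_{k\ge k_p}\lambda(\supp g_k)<\eta_p^2$. We shall maintain
\[Z_p\sub(\supp c_p)^c\sub R_p\quad\text{and}\quad\supp c_p\sub\bigcup_{k<k_p}\supp g_k\cup\bigcup_{q<p}Z_q.\]
Start with $R_0=\Omega$ and $c_0=0$. Given $c_p$, put $R_{p+1}=(\supp c_p\cup Z_p)^c$, obtain $Z_{p+1}$, $\eta_{p+1}$, $k_{p+1}$, and let
\[g=\chi_{R_{p+1}\sm Z_{p+1}}\sum_{k_p\le k<k_{p+1}}g_k.\]
Then $\supp g\sub R_p\sm Z_p$ and $\lambda(\supp g)<\eta_p^2$. Let $u$, with support $Z_p$, be provided by Lemma \ref{lemma:balance}, and set $c_{p+1}=c_p+g+u$. The displayed inclusions are preserved, and $c_{p+1}$ follows the trap at each $k\in[k_p,k_{p+1})$. For $A\in\eE_p$ we have $\tau(c_{p+1}\chi_A)=\tau(c_p\chi_A)$, and $c_{p+1}$ witnesses (G.2). Thus $\{c_p\colon p\in\N\}$ is as required.
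\end{proof}

\begin{lemma}\label{lemma:traps}
Let $\cC\supseteq\bB_0$ be countable.
\begin{enumerate}
\item There is a family of at most $\cof(\nN)$ traps over $\cC$ such that, for every normal sequence $\seql{\nu_l}$ on $\cC$, some trap in the family catches at each sufficiently large $k$ a measure $\nu_l$ with $l\ge k$.
\item There is a family of at most $\max(\non(\mM),\non(\nN))$ traps with the same property, with ``at each sufficiently large $k$'' replaced by ``at infinitely many $k$''.
\end{enumerate}
\end{lemma}
\begin{proof}
Every countable product of finite sets with uniform measures has a subset of size at most $\non(\nN)$ meeting all Borel sets of positive measure: close a non-null set under finite modifications. We call such a subset a \textit{sample}. The families of traps will be defined from samples and schemes chosen independently of the normal sequence $\seql{\nu_l}$. Recall that $\mathfrak d,\non(\nN)\le\cof(\nN)$.

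\smallskip
\textit{The intervals.} Enumerate all intervals, divide the $j$-th one into $2^{j+6}$ equal parts, and choose one part of each at random. This gives a dense family $\jJ$. For each $l$ the expectation of $\sum_{J\in\jJ}|\nu_l|(J)$ is at most $2^{-5}$. Hence, with probability at least $3/4$, this sum is less than $1/8$ for infinitely many $l$. A fixed sample therefore contains such a $\jJ$. Passing to a subsequence, we assume that the sum is less than $1/8$ for all $l$, and that $|\nu_l|$ converges pointwise on $\cC$ to a probability measure $\theta$.

\smallskip
\textit{Schemes.} Put $\eps=1/40$ and write $\cC$ as an increasing union of finite subalgebras $\cC_m$. A \textit{$k$-block} is a tuple of $4^{k+4}$ sign functions over $\cC$ with pairwise disjoint supports. It is \textit{$m$-correct} if to each of its entries $g$ one can assign a measure $\nu_l$, $l\ge k$, such that
\[\int g\,d\nu_l>1-\eps\quad\text{and}\quad\big||\nu_l|(A)-\theta(A)\big|<\eps\ \text{ for all }A\in\cC_m.\]
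By Lemma \ref{lemma:normal}(3), $m$-correct $k$-blocks exist for all $k$ and $m$. A \textit{scheme} is a pair $(f,S)$, where $f\colon\N\to\N$ is increasing and $S(k)$ is a set of at most $2^k$ many $k$-blocks over $\cC_{f(k+1)}$. It is \textit{correct at $k$} if $S(k)$ contains an $f(k)$-correct block.

For (1), choose $h(m)$ so that for every $k\le m$ there is an $m$-correct $k$-block over $\cC_{h(m)}$. In a fixed dominating family of size $\mathfrak d$, closed under finite changes, find $d$ with $d(m)>\max(m,h(m))$ for all $m$. Put $f(0)=0$ and $f(k+1)=d(f(k))$. For each $k$ there is then an $f(k)$-correct $k$-block $b_k$ over $\cC_{f(k+1)}$. By Bartoszy\'nski's theorem \cite[Section 2.3]{BJ95}, there are $\cof(\nN)$ sequences $S$ of sets with $|S(k)|\le2^k$ such that every $x\in\N^\N$ satisfies $x(k)\in S(k)$ for one of them and all large $k$. Coding blocks by integers, we get a fixed family of at most $\cof(\nN)$ schemes, one of which is correct at all large $k$.

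For (2), consider the Baire space of all sequences $\seq{b_k}{k\in\N}$ in which $b_k$ is a $k$-block. Such a sequence determines a scheme: $S(k)=\{b_k\}$, $f(0)=0$, and $f(k+1)$ is the least $m>f(k)$ such that $b_k$ is over $\cC_m$. As $f(k)$ depends only on $b_0,\ldots,b_{k-1}$, comeager many of these schemes are correct at infinitely many $k$. So a fixed family of $\non(\mM)$ schemes contains such a scheme.

\smallskip
\textit{The sign functions.} Fix a scheme. For every $k$, choose one entry from each block in $S(k)$, uniformly and independently. Let $T_k$ be the union of the supports of the entries chosen at level $k$. On $T_k\sm\bigcup_{i<k}T_i$, let $g_k$ take the value of the first of these entries which does not vanish at the given point; elsewhere let $g_k=0$.

For each $k$ at which the scheme is correct, fix a correct block in $S(k)$. Let $g^k$ be the entry chosen from it, $\nu^k$ the measure assigned to $g^k$, and $T_k'$ the union of the supports of the entries chosen from the other blocks in $S(k)$. The random variable
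\[X=\sum_{k}\theta(T_k)+\sum_{k\text{ correct}}|\nu^k|(T_k')\]
has expectation at most $2\sum_k2^k4^{-k-4}=1/64<\eps$. So a sample fixed for this scheme contains a choice with $X<\eps$. For this choice and a correct $k$, we have $g_k=g^k$ outside $T_k'\cup\bigcup_{i<k}T_i$. Since $\bigcup_{i<k}T_i\in\cC_{f(k)}$, this set has $|\nu^k|$-measure at most $X+\eps<2\eps$. Therefore $\int g_k\,d\nu^k>1-5\eps=7/8$, and the trap catches $\nu^k$ at $k$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}

In view of \eqref{eq:mu}, it is enough to prove the following.

\begin{theorem}\label{theorem:Q}
Under each of (a)--(c) there is an algebra $\aA$ with property (Q) and the Grothendieck property. Under (a) or (b) one can have $|\aA|\le\frakp$.
\end{theorem}

\subsection{Cases (a) and (b)}

Let $\Gamma=\frakp$; in case (b) this is $\omega_1$. We construct a continuous increasing chain $\seq{\bB_\alpha}{\alpha<\frakp}$ of algebras with property (Q) and of size less than $\frakp$. The elements of $\bB_\alpha$ will not depend on $s_\gamma$ for $\gamma\ge\alpha$.

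Once $\bB_\alpha$ is defined, fix at most $\frakp$ countable subalgebras of $\bB_\alpha$ containing $\bB_0$ such that every countable subset of $\bB_\alpha$ lies in one of them. In case (a) this is possible by hypothesis, and in case (b) we take $\bB_\alpha$ itself. For each of these subalgebras fix at most $\frakp$ traps, using Lemma \ref{lemma:traps}(1) in case (a) and Lemma \ref{lemma:traps}(2) in case (b). A bookkeeping function assigns each of these traps to a step $\beta\ge\alpha$, with at most one trap per step. At step $\beta$ we apply to the assigned trap Lemma \ref{lemma:follow}(1) in case (a) and Lemma \ref{lemma:follow}(2) in case (b). We adjoin to $\bB_\beta$ the set on which the resulting completion equals $1$. Property (Q) is preserved by Lemma \ref{lemma:adjoin}.

Let $\aA=\bigcup_{\alpha<\frakp}\bB_\alpha$. If $\aA$ does not have the Grothendieck property, then it carries a pointwise null normal sequence $\seql{\nu_l}$. As $\frakp$ is regular and uncountable, by Lemma \ref{lemma:normal}(1) the sequence is normal on one of the countable subalgebras that we fixed. Take the trap given for it by Lemma \ref{lemma:traps}, and the completion $c$ constructed for this trap. In both cases there are infinitely many $k$ at which $c$ follows the trap and the trap catches some $\nu_l$ with $l\ge k$. By \eqref{eq:catch}, $\int c\,d\nu_l>1/2$ for infinitely many $l$, a contradiction. \qed

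\subsection{Case (c)}

Let $V$ be the ground model and $W$ the final model. Choose in $V$ a continuous increasing sequence of $\omega_1$ stages, cofinal in the iteration, with consecutive stages at least $\omega\cdot2$ apart. Let $V_\delta$, $\delta<\omega_1$, be the corresponding intermediate models. We use two standard facts.
\begin{enumerate}[(V.1)]
\item $V_{\delta+1}$ contains a Cohen real $z$ over $V_\delta$ and a Cohen real $z'$ over $V_\delta[z]$.
\item If $h\in W$ maps $\omega_1$ into $V$, then $h\rstr\delta\in V_\delta$ for club many $\delta$.
\end{enumerate}
The first holds because each block of $\omega$ non-trivial iterands adds a Cohen real. For the second, each value of $h$ is decided by a countable maximal antichain, which lies in an initial segment of the iteration; take $\delta$ closed under the resulting function.

Let $\Gamma=\omega_1\times\kappa\times\N$, where $\kappa$ is at least the continuum of $W$. We represent elements of the measure algebra by codes of Baire sets. Thus the measure algebra of a smaller model is a subalgebra of that of a larger one, and inclusions and integrals are absolute.

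We construct a continuous increasing chain $\seq{\bB_\delta}{\delta\le\omega_1}$ of algebras with property (Q), and put $\aA=\bB_{\omega_1}$. The recursion is performed on names, so that its first $\delta$ rounds belong to $V_\delta$. Round $\delta$ produces an index set $\Gamma_\delta\sub\{\delta\}\times\frakc^{V_\delta}\times\N$. For each $\gamma\in\Gamma_\delta$ it produces an ideal $\iI_\gamma$ of a countable subalgebra of $\bB_\delta$ and a $\{-1,1\}$-valued function $c_\gamma$. The algebra $\bB_{\delta+1}$ is generated by $\bB_\delta$ and the sets $C_\gamma=\{c_\gamma=1\}$. We shall have:
\begin{enumerate}[(I.1)]
\item $C_\gamma\cap I\in\bB_\delta$ for all $\gamma\in\Gamma_\delta$ and $I\in\iI_\gamma$;
\item for distinct $\gamma,\gamma'\in\Gamma_\delta$ there are $I\in\iI_\gamma$ and $I'\in\iI_{\gamma'}$ with $I\cup I'=\Omega$.
\end{enumerate}
In the Stone space of any algebra containing $\iI_\gamma$, let $F_\gamma$ be the closed set of ultrafilters disjoint from $\iI_\gamma$. For a measure $\rho\ge0$ we have $\rho(F_\gamma)=\inf\{\rho(I^c)\colon I\in\iI_\gamma\}$. Condition (I.2) says that the sets $F_\gamma$ of one round are pairwise disjoint.

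Suppose that the rounds before $\delta<\omega_1$ have been completed. For a measure $\rho\ge0$ on $\bB_\delta$, let $\dD(\rho)$ be generated by $\bB_0$ and those $C_\gamma$ from these rounds for which $\rho(F_\gamma)>0$. By (I.2), $\dD(\rho)$ is countable.

\begin{lemma}\label{lemma:regular}
For every $A\in\bB_\delta$ and $\eps>0$ there are $A',A''\in\dD(\rho)$ with $A'\sub A\sub A''$ and $\rho(A''\sm A')<\eps$.
\end{lemma}
\begin{proof}
The sets which can be so approximated for all $\eps$ form an algebra. By induction, suppose that it contains $\bB_\xi$, where $\xi<\delta$, and let $\gamma\in\Gamma_\xi$. If $\rho(F_\gamma)>0$, then $C_\gamma\in\dD(\rho)$. Otherwise there are $I\in\iI_\gamma$ with $\rho(I^c)$ arbitrarily small. The set $C_\gamma$ lies between $C_\gamma\cap I$ and $(C_\gamma\cap I)\cup I^c$, both of which are in $\bB_\xi$.
\end{proof}

Consequently, $L_1(\rho)$ is separable, and $\rho$ is determined by its restriction to $\dD(\rho)$. Since $|\bB_\delta|\le\frakc$ in $V_\delta$, that model has at most $\frakc$ sequences of measures on $\bB_\delta$. We now carry out round $\delta$ in three steps.

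\smallskip
\textit{Step 1: the measures.} Work in $V_\delta$. Enumerate all sequences of norm-one measures on $\bB_\delta$ as $\seql{\nu^i_l}$, $i<\frakc$. By recursion we declare some indices $i$ \textit{active} and define measures $\theta_i$ for them. Let $M_i$ be the band generated by the $\theta_j$ with $j<i$ active, that is, the closed linear span of the spaces $L_1(\theta_j)$. The index $i$ is active if $\seql{|\nu^i_l|}$ has a weak* cluster point outside $M_i$. In that case fix such a cluster point, let $\theta_i\neq0$ be its component singular to $M_i$, and put
\[\cC_i=\dD\Big(\lambda+\theta_i+\sum_l2^{-l}|\nu^i_l|\Big).\]
The measures $\theta_i$ are pairwise singular. Since constant sequences were enumerated, no probability measure on $\bB_\delta$ in $V_\delta$ is singular to all of them.

\smallskip
\textit{Step 2: the ideals.} Work in $V_\delta[z]$. As is well known, this model contains a perfect set of reals, any two distinct members of which are mutually Cohen generic over $V_\delta$. So we can choose, for every active $i$, a sequence
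\[\seq{D^i_k}{k\in\N}\in\prod_{k\in\N}\{D\in\cC_i\colon\ \theta_i(D)<2^{-k}\}\]
which is Cohen generic over $V_\delta$ in this product of countable sets, in such a way that any two of these sequences are mutually generic. Let $\Gamma_\delta$ consist of the triples $\gamma=(\delta,i,m)$ with $i$ active and $m\in\N$. Let $\iI_\gamma$ be the ideal of $\cC_i$ generated by the sets $D^i_k$, $k\ge m$, together with $(D^i_{m-1})^c$ if $m>0$.

For fixed $i$, the sets $F_{(\delta,i,m)}$ partition the set of ultrafilters containing $D^i_k$ for only finitely many $k$. By the Borel--Cantelli lemma their union carries $\theta_i$. Thus:
\begin{enumerate}[(D.1)]
\item If a measure $\theta\ge0$ is not singular to $\theta_i$, then $\theta(F_{(\delta,i,m)})>0$ for some $m$.
\end{enumerate}
Genericity gives the following for $\gamma=(\delta,i,m)$.
\begin{enumerate}[(D.1),resume]
\item If $\seql{H_l}\in V_\delta$ is a sequence in $\cC_i$ with $\theta_i(H_l)\to0$, then $H_l\in\iI_\gamma$ for infinitely many $l$.
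\item The ideal $\iI_\gamma$ contains a dense family of intervals.
\item If $\gamma'$ is from an earlier round and $\theta_i(F_{\gamma'})=0$, then $I\cup I'=\Omega$ for some $I\in\iI_\gamma$ and $I'\in\iI_{\gamma'}$.
\end{enumerate}
Indeed, for (D.2), any finite initial segment of $\seq{D^i_k}{k\in\N}$ can be continued so that $D^i_k=H_l$ for some $k\ge m$ and an arbitrarily large $l$. Every interval has subintervals of arbitrarily small $\theta_i$-measure, so (D.2) implies (D.3). For (D.4), take $I_l\in\iI_{\gamma'}$ with $\theta_i(I_l^c)\to0$, enlarge the sets $I_l^c$ to elements of $\cC_i$ by Lemma \ref{lemma:regular}, and apply (D.2).

Let us check (I.2). Indices with the same $i$ have been dealt with. For active $i\ne j$, singularity and Lemma \ref{lemma:regular} give, for each $k$, sets $D\in\cC_i$ and $D'\in\cC_j$ with $D\cup D'=\Omega$ and $\theta_i(D),\theta_j(D')<2^{-k}$. By mutual genericity, $D^i_k\cup D^j_k=\Omega$ for infinitely many $k$, as required.

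\smallskip
\textit{Step 3: the new sets.} For $\gamma=(\delta,i,m)$, the poset $\PP(\iI_\gamma,\cC_i)$ is countable in $V_\delta[z]$. Hence $V_\delta[z][z']$ contains a filter on it which is generic over $V_\delta[z]$. Let $\gG_\gamma$ be the family of first coordinates of its members, and let $c_\gamma$ be the completion of $\gG_\gamma$ using $s_\gamma$. The family $\gG_\gamma$ is good for $\cC_i$. By Lemma \ref{lemma:dense}(2), every $I\in\iI_\gamma$ lies in the support of one of its members, which gives (I.1).

\begin{lemma}
The algebra $\bB_{\delta+1}$ has property (Q).
\end{lemma}
\begin{proof}
Adjoin the sets $C_\gamma$, $\gamma\in\Gamma_\delta$, one at a time. Let $\bB$ be the algebra obtained before $\gamma=(\delta,i,m)$ is treated. By Lemma \ref{lemma:adjoin}, it suffices to show that $\gG_\gamma$ is good for $\bB$.

We claim that for every $A\in\bB$ there is $I\in\iI_\gamma$ with $A\sm I\in\cC_i$. The sets $A$ with this property form an algebra containing $\cC_i$, and we check by induction on the rounds that it contains each generator $C_{\gamma'}$ of $\bB$. Let $\gamma'\in\Gamma_\xi$. If $\xi<\delta$ and $\theta_i(F_{\gamma'})>0$, then $C_{\gamma'}\in\cC_i$. Otherwise (D.4) or (I.2) gives $I\in\iI_\gamma$ and $I'\in\iI_{\gamma'}$ with $I\cup I'=\Omega$. Outside $I$, the set $C_{\gamma'}$ coincides with $C_{\gamma'}\cap I'\in\bB_\xi$, to which the inductive hypothesis applies. This proves the claim.

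Given $A$ and $I$ as in the claim, take $c_0\in\gG_\gamma$ with $I\sub\supp c_0$. Every $c\in\gG_\gamma$ extending $c_0$ satisfies $c\chi_A=c\chi_{A\sm I}+c_0\chi_{A\cap I}$. So (G.1) and (G.2) for $A$ follow from the same conditions for $A\sm I\in\cC_i$.
\end{proof}

This completes the construction. Two more lemmas are needed for the Grothendieck property.

\begin{lemma}\label{lemma:reflect}
If $\seql{\nu_l}\in W$ is a sequence of norm-one measures on $\aA$, then $\seql{\nu_l\rstr\bB_\delta}\in V_\delta$ for club many $\delta$.
\end{lemma}
\begin{proof}
Put $\rho=\sum_l2^{-l}|\nu_l|$ and $\dD_\delta=\dD(\rho\rstr\bB_\delta)$. These countable algebras form a continuous increasing chain. Enumerate its union as $\seq{A_\xi}{\xi<\omega_1}$, with repetitions allowed. Then $\dD_\delta=\{A_\xi\colon\xi<\delta\}$ for club many $\delta$. Each $A_\xi$ is described by a Boolean term in boxes and indices from $\Gamma$. Code these terms and the numbers $\nu_l^\pm(A_\xi)$ by one function from $\omega_1$ into $V$. By (V.2), for club many $\delta$ the algebra $\dD_\delta$ and the sequences $\seql{\nu_l^\pm\rstr\dD_\delta}$ belong to $V_\delta$. By Lemma \ref{lemma:regular}, for $A\in\bB_\delta$ we have
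\[\nu_l^\pm(A)=\sup\{\nu_l^\pm(A')\colon\ A'\in\dD_\delta,\ A'\sub A\},\]
and this can be computed in $V_\delta$.
\end{proof}

\begin{lemma}\label{lemma:kill}
Let $\gamma=(\delta,i,m)\in\Gamma_\delta$. Suppose that $V_\delta$ contains a sequence $\seql{\nu_l}$ of norm-one measures on $\bB_\delta$ and a sequence $\seql{g_l}$ of sign functions over $\cC_i$ such that
\[\int g_l\,d\nu_l\to1,\qquad(\lambda+\theta_i)(\supp g_l)\to0,\qquad|\nu_l|\to\theta\text{ pointwise on }\cC_i,\]
where $\theta(F_\gamma)>0$. Then no sequence of norm-one extensions of the $\nu_l$ to $\aA$ is pointwise convergent.
\end{lemma}
\begin{proof}
Put $a=\theta(F_\gamma)$ and $d_l=1-\int g_l\,d\nu_l$. Choose $R\in\cC_i$ with $R^c\in\iI_\gamma$ and $\theta(R)<5a/4$. For $n\in\N$ and $\sigma\in\{-1,1\}$, consider the set of conditions $(c',\eE)\in\PP(\iI_\gamma,\cC_i)$ for which there are $l\ge n$ and $E\in\cC_i$, $E\sub R$, with
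\begin{equation}\label{eq:kill}
c'=\sigma g_l\text{ on }E\cap\supp g_l\quad\text{and}\quad2|\nu_l|(E)-|\nu_l|(R)-2d_l>a/2.
\end{equation}
This set belongs to $V_\delta[z]$, and it is dense. Indeed, given a condition, take $Z$ and $\eta$ from Lemma \ref{lemma:dense}(1) and put $E=R\sm Z$. Since $E^c\in\iI_\gamma$, we have $\theta(E)\ge a$, so the inequality in \eqref{eq:kill} holds for all large $l$. By (D.2) there are arbitrarily large $l$ with $\supp g_l\in\iI_\gamma$ and $\lambda(\supp g_l)<\eta^2$. Apply Lemma \ref{lemma:dense}(1) to $\sigma g_l$ for such an $l$.

Thus, for each $\sigma$, there are infinitely many $l$ for which \eqref{eq:kill} holds with $c'=c_\gamma$ and some $E$. Denote the extensions again by $\nu_l$. We have $\int_Eg_l\,d\nu_l\ge|\nu_l|(E)-d_l$ and $|\nu_l|((\supp g_l)^c)\le d_l$. So for these $l$,
\[\sigma\int_Rc_\gamma\,d\nu_l\ge|\nu_l|(E)-2d_l-|\nu_l|(R\sm E)>a/2.\]
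As $c_\gamma\chi_R$ is a sign function over $\aA$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Q} in case (c)]
Suppose that, in $W$, the algebra $\aA$ does not have the Grothendieck property. Let $\seql{\nu_l}$ be a pointwise null normal sequence on $\aA$.

\smallskip
We first show that \textit{no subsequence of $\seql{|\nu_l|}$ converges pointwise on $\aA$}. Suppose that a subsequence $\seql{\rho_l}$ converges to $\theta$. By Lemmas \ref{lemma:normal}(1) and \ref{lemma:reflect}, there is $\delta$ such that $\seql{\rho_l\rstr\bB_\delta}$ is normal and belongs to $V_\delta$. Then $\theta\rstr\bB_\delta\in V_\delta$, so it is not singular to some $\theta_i$ of round $\delta$. By (D.1), $\theta(F_\gamma)>0$ for some $\gamma=(\delta,i,m)$. In $V_\delta$, Lemma \ref{lemma:normal}(2) gives sets $H_l\in\bB_\delta$ with $\rho_l(H_l)\to1$ and $(\lambda+\theta_i)(H_l)\to0$. By Lemma \ref{lemma:regular} we may enlarge them so that $H_l\in\cC_i$. Lemma \ref{lemma:kill} with $g_l=\chi_{H_l}$ contradicts the convergence of $\seql{\rho_l}$.

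\smallskip
It follows that there are $\eps>0$ and an infinite $Y\sub\N$ such that every infinite $Y'\sub Y$ admits $A\in\aA$ with
\[\limsup_{l\in Y'}|\nu_l|(A)-\liminf_{l\in Y'}|\nu_l|(A)>\eps.\]
Otherwise there would be a decreasing sequence of infinite sets along which these oscillations are at most $2^{-n}$ for all $A$, and a pseudo-intersection would give a convergent subsequence. So we can choose infinite sets $Y_s\sub Y$ and elements $A_s\in\aA$, for $s\in2^{<\omega}$, such that $Y_{s0},Y_{s1}\sub Y_s$ and
\[|\nu_l|(A_s)-|\nu_{l'}|(A_s)>\eps\quad\text{for all }l\in Y_{s0}\text{ and }l'\in Y_{s1}.\]

By (V.2) and Lemmas \ref{lemma:normal}(1) and \ref{lemma:reflect}, there is $\delta$ such that all $A_s$ are in $\bB_\delta$, the family $\seq{Y_s,A_s}{s\in2^{<\omega}}$ is in $V_\delta$, and $\seql{\nu_l\rstr\bB_\delta}$ is a normal sequence in $V_\delta$. Work in $V_\delta$, and let $i<\frakc$ be the index of this sequence in Step 1. For each $x\in2^\omega$, take the limit of $|\nu^i_l|$ along a free ultrafilter containing all the sets $Y_{x\rstr n}$. These are $\frakc$ many cluster points at mutual distances at least $\eps$. The space $M_i$ is spanned by fewer than $\frakc$ separable spaces, so its density is less than $\frakc$ and it cannot contain them all. Hence $i$ is active.

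Let $\theta\ge\theta_i$ be the cluster point fixed for $i$. By (D.1), $\theta(F_\gamma)>0$ for some $\gamma=(\delta,i,m)$. Since $\cC_i$ is countable, a subsequence of $\seql{|\nu_l^i|}$ converges to $\theta$ on $\cC_i$. Lemma \ref{lemma:normal}(2) gives sign functions $g_l$ over $\bB_\delta$ with $\int g_l\,d\nu^i_l\to1$ and $(\lambda+\theta_i)(\supp g_l)\to0$. By Lemma \ref{lemma:regular} and the definition of $\cC_i$, we may shrink the sets $\{g_l=\pm1\}$ so that $g_l$ is over $\cC_i$. Lemma \ref{lemma:kill}, applied along the subsequence, shows that $\seql{\nu_l}$ is not pointwise convergent on $\aA$. This contradiction completes the proof.
\end{proof}

\section{Open questions}

The common consequence of the three hypotheses of Theorem \ref{theorem:main} suggests the first question.

\begin{question}
Does $\non(\mM)=\frakp$, or at least $\non(\mM)=\omega_1$, imply the existence of a Boolean algebra with the Grothendieck property but without the Nikodym property?
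\end{question}

In all our constructions a new set has to be balanced against fewer than $\frakp$ of the earlier generators. This is why they give no information about the Hechler or Laver model.

\begin{question}
Does such an algebra exist if $\operatorname{add}(\mM)=\frakc$?
\end{question}

Finally, it would be interesting to know whether (b) can be replaced by the obvious necessary condition.

\begin{question}
Suppose that some Boolean algebra of size $\omega_1$ has the Grothendieck property. Must there be one which also fails the Nikodym property?
\end{question}

\end{document}
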